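\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bb}{\mathbb}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{A short proof of the degree estimates for $L$-functions of families of toric exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haessig and Sperber proved that the $L$-function obtained by applying a linear algebra operation to a lower order deformation of a nondegenerate toric exponential sum is rational, and they bounded its degree and total degree in terms of a relative polytope. We give a short proof of their theorem, with a smaller bound for the total degree. One geometric series yields both the relative cohomology and the estimate for Frobenius. An average over Galois conjugates takes the place of $\ell$-adic cohomology and Deligne's theorem on weights.
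\end{abstract}

\section{Introduction}

A family of exponential sums over $\bb F_q$, $q=p^a$, attaches a finite set of Frobenius eigenvalues to each closed point of its base. Applying a symmetric, exterior or tensor power to these sets and forming the Euler product over the base gives a new $L$-function. The first questions about it are whether it is rational and how many zeros and poles it has.

For a single exponential sum, rationality follows from Dwork's method \cite{Dw60}. Bombieri \cite{Bo66, Bo78} bounded the degree and total degree, and Adolphson and Sperber \cite{AS87} expressed such bounds through the Newton polytope. Symmetric powers of particular families were treated $p$-adically by Dwork \cite{Dw71} and Robba \cite{Ro}. Haessig and Sperber \cite{HS} introduced the relative polytope and obtained bounds for all lower order deformations of a nondegenerate toric sum. Their approach to relative cohomology has since been applied to Kloosterman families; see \cite{HS17} and, recently, \cite{Wei}.

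On the $\ell$-adic side, Wan and Zhang \cite{WZ} have used perverse sheaves to sharpen the total degree bounds for a single sum, and Hu and Teyssier \cite{HT} have bounded the Betti numbers of a sheaf in terms of its rank and ramification.

Our purpose is to give a simpler proof of the main theorem of \cite{HS}, whose setting we now recall. If $\Sigma$ is a rational polytope containing the origin, let $M(\Sigma)$ be the set of lattice points in the cone over $\Sigma$, and let $w_\Sigma(u)$ be the least $y\geq0$ with $u\in y\Sigma$. This weight is homogeneous and subadditive, and its values on $M(\Sigma)$ have a common denominator.

Let $n,s\geq1$, let $\bar f\in\bb F_q[x_1^\pm,\ldots,x_n^\pm]$, and let $\Delta$ be the convex hull of the origin and the support of $\bar f$. Write $w:=w_\Delta$. We assume that $\dim\Delta=n$ and that $\bar f$ is \emph{nondegenerate}: for each face of $\Delta$ not containing $0$, the part of $\bar f$ supported on that face has no critical point in $(\overline{\bb F}_q^*)^n$. Consider
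\[
\bar G(x,t):=\bar f(x)+\bar P(x,t)\in\bb F_q[x_1^\pm,\ldots,x_n^\pm,t_1^\pm,\ldots,t_s^\pm],
\]
where each monomial $t^\gamma x^\mu$ of $\bar P$ has $\mu\in M(\Delta)$ and $w(\mu)<1$. The \emph{relative polytope} $\Gamma\subset\bb R^s$ is the convex hull of the origin and the points $\gamma/(1-w(\mu))$ given by these monomials. Let $\tilde s:=\dim\Gamma$. We measure $\vol(\Gamma)$ in the linear span of $\Gamma$, giving covolume one to the lattice of integer points there.

Fix a nontrivial additive character $\Theta$ of $\bb F_q$. For $\lambda\in(\overline{\bb F}_q^*)^s$ of degree $d=\deg(\lambda)$ over $\bb F_q$, put
\[
S_k(\lambda):=\sum_{x\in(\bb F_{q^{dk}}^*)^n}\Theta\bigl(\Tr_{\bb F_{q^{dk}}/\bb F_q}\bar G(x,\lambda)\bigr),
\qquad
L(\bar G_\lambda,T):=\exp\sum_{k\geq1}S_k(\lambda)\frac{T^k}{k}.
\]
By \cite{AS89}, $L(\bar G_\lambda,T)^{(-1)^{n+1}}$ is a polynomial of degree $N:=n!\vol(\Delta)$. Let $\cA(\lambda)$ be the multiset of its reciprocal zeros.

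A \emph{linear algebra operation} $\cL$ of order $|\cL|$ is a quotient of the $|\cL|$-th tensor power of the standard representation of $GL_N$ over $\bb Q$. Its dimension is denoted $\cL N$. A basis of the image of $(\bb Z^N)^{\otimes|\cL|}$ turns $\cL$ into a multiplicative map $X\mapsto\cL X$ on matrices, given by polynomials with integer coefficients. The eigenvalues of $\cL X$ are fixed monomials of degree $|\cL|$ in those of $X$. Evaluating these monomials at $\cA(\lambda)$ gives a multiset $\cL\cA(\lambda)$, and we set
\[
L(\cL\cA,\bb G_m^s/\bb F_q,T):=\prod_{\lambda\in|\bb G_m^s/\bb F_q|}\ \prod_{\tau\in\cL\cA(\lambda)}(1-\tau T^{\deg(\lambda)})^{-1}.
\]

\begin{theorem}\label{T:main}
For every linear algebra operation $\cL$ this series lies in $\bb Q(\zeta_p)(T)$. Write, in lowest terms,
\[
L(\cL\cA,\bb G_m^s/\bb F_q,T)^{(-1)^{s+1}}=\frac{\prod_{i=1}^R(1-\alpha_iT)}{\prod_{j=1}^S(1-\beta_jT)}.
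\]
\begin{enumerate}
\item[(a)] All $\alpha_i$ and $\beta_j$ are algebraic integers, and each $\beta_j$ equals $q^m\alpha_i$ for some $i$ and some integer $m\geq1$.
\item[(b)] If $\tilde s<s$, then $R=S$. If $\tilde s=s$, then $0\leq R-S\leq\cL N\cdot s!\vol(\Gamma)$.
\item[(c)] $R+S\leq\cL N\cdot\tilde s!\vol(\Gamma)\cdot2^{\tilde s+n|\cL|}\,3^s$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{HS}, except that there the factor $2^{\tilde s+n|\cL|}3^s$ in (c) is replaced by the larger $2^{\tilde s+(1+1/\tilde s)n|\cL|}(1+2^{1+1/\tilde s})^s$. The proof occupies Sections \ref{S:L} and \ref{S:toric}. Section \ref{S:affine} deduces the companion result over $\bb A^s$.

We keep the plan of \cite{HS}, which is to construct a finite Frobenius matrix with growth governed by $\Gamma$, and then to apply Dwork's trace formula and Bombieri's count of slopes on the base. There are two main simplifications.

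The first is in the construction of the matrix. In \cite[Theorems 3.1--3.9]{HS}, relative cohomology is computed in characteristic $p$ by induction on weights, lifted to characteristic zero, and then estimated by four successive approximation arguments. We work with a norm slightly different from the optimal one. For this norm Dwork's differential, deformation included, is a small perturbation of the Koszul differential of $\bar f$, and a single geometric series does all of this work (Theorem \ref{T:coh}). The loss in the estimates vanishes in the limit, because the $L$-function does not depend on the norm.

The second is in the total degree. The proof in \cite{HS} needs an upper bound for the slope of every zero and pole. This comes from an argument of Katz that uses sheaves of perverse origin and Deligne's work \cite{De}. We observe that, by convexity, a bound for the \emph{mean} slope of the conjugates is enough, and such a bound follows from the trivial estimate for an exponential sum.

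The results we quote are Dwork's splitting function and rationality criterion, Serre's Fredholm theory, and Kouchnirenko's theorem for the one polynomial $\bar f$. All of them are also used in \cite{HS}, and each is stated where it is needed.

\section{$L$-functions}\label{S:L}

In this section $\Gamma\subset\bb R^s$ may be the convex hull of the origin and any finite set of points $\gamma/\varepsilon$ with $\gamma\in\bb Z^s$ and $\varepsilon\in\bb Q\cap(0,1]$.

Let $\pi$ be a zero of $\sum_{j\geq0}y^{p^j}/p^j$ with $\ord_p\pi=1/(p-1)$. The valuations $\ord_\pi$, $\ord_p$, $\ord_q$ take the value $1$ at $\pi$, $p$, $q$ respectively. Fix a rational number $0<c<1$. Let $K:=\bb Q_q(\tilde\pi)$, where $\bb Q_q/\bb Q_p$ is unramified of degree $a$ and $\tilde\pi$ is a root of $\pi$ such that the fractional powers of $\pi$ used below are integral powers of $\tilde\pi$. Let $\sigma$ be the Frobenius automorphism fixing $\tilde\pi$, on $K$ and on its unramified extensions. It acts on series through their coefficients. Teichm\"uller lifts are written $\hat\lambda$.

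Let $\cO$ be the Banach $K$-algebra with orthonormal basis $\{\pi^{cw_\Gamma(u)}t^u\}_{u\in M(\Gamma)}$, and let $A(t)$ be an $r\times r$ matrix with entries in the unit ball of $\cO$. Define
\begin{align*}
A^{[m]}(t)&:=A^{\sigma^{m-1}}(t^{p^{m-1}})\cdots A^\sigma(t^p)A(t),\\
L(A,T)&:=\exp\sum_{m\geq1}\frac{T^m}{m}\sum_{\lambda\in(\bb F_{q^m}^*)^s}\Tr A^{[am]}(\hat\lambda).
\end{align*}
We say that a series is \emph{of type $(\Gamma,r)$} if it has the form $L(A,T)$ for values of $c$ arbitrarily close to $1$. Both $K$ and $A$ may vary with $c$.

We use the following facts from \cite{Se}. An operator whose rows, in an orthonormal basis, tend to zero in the supremum norm is completely continuous. For such an operator $\Phi$, the series $\det(1-T\Phi)=\exp(-\sum_m\Tr(\Phi^m)T^m/m)$ is entire, and its $m$-th coefficient is, up to sign, the sum of the principal $m\times m$ minors. For a completely continuous endomorphism of a finite exact sequence of Banach spaces, the alternating sum of the traces is zero.

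Let $\psi(\sum\xi_ut^u):=\sum\xi_{pu}t^u$. In the orthonormal basis of $\cO^r$, the $(u,u')$ block of $\psi\circ A^{\sigma^i}$ has $\ord_\pi$ at least
\begin{equation}\label{E:row}
c\bigl(w_\Gamma(pu-u')+w_\Gamma(u')-w_\Gamma(u)\bigr)\geq(p-1)\,c\,w_\Gamma(u),
\end{equation}
and it vanishes if $pu-u'\notin M(\Gamma)$. Thus $\psi^m\circ A^{[m]}=(\psi\circ A^{\sigma^{m-1}})\cdots(\psi\circ A)$ is completely continuous. It satisfies Dwork's trace formula
\begin{equation}\label{E:trace}
\sum_{\lambda\in(\bb F_{p^m}^*)^s}\Tr A^{[m]}(\hat\lambda)=(p^m-1)^s\Tr(\psi^m\circ A^{[m]}),
\end{equation}
since each side is $(p^m-1)^s$ times the sum of the coefficients of the monomials $t^{(p^m-1)u}$ in $\Tr A^{[m]}(t)$.

\subsection{Main theorem on general $L$-functions}

For $0<z<1$ put $Q_\Gamma(z):=\sum_{u\in M(\Gamma)}z^{w_\Gamma(u)}$. The vertices of $\Gamma$ need not be lattice points; for example, $x^3+tx$ gives $\Gamma=[0,3/2]$. The bound familiar from lattice polytopes nevertheless holds, because $\varepsilon\leq1$.

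\begin{lemma}\label{L:count}
$Q_\Gamma(z)\leq\tilde s!\vol(\Gamma)\,(1-z)^{-\tilde s}$.
\end{lemma}

\begin{proof}
Both sides equal $1$ if $\tilde s=0$. Otherwise, triangulating the facets that do not contain the origin divides $\Gamma$ into simplices $\Sigma$ with vertices $0,\gamma_1/\varepsilon_1,\ldots,\gamma_{\tilde s}/\varepsilon_{\tilde s}$. On the cone over $\Sigma$ the weight is linear, with $w_\Gamma(\gamma_i)=\varepsilon_i$. Each lattice point of this cone is $u_0+\sum m_i\gamma_i$, where $m_i\in\bb Z_{\geq0}$ and $u_0$ is one of the $\tilde s!\vol(\Sigma)\prod\varepsilon_i$ lattice points of $\sum[0,1)\gamma_i$. The cone therefore contributes at most
\[
\tilde s!\vol(\Sigma)\prod_{i=1}^{\tilde s}\frac{\varepsilon_i}{1-z^{\varepsilon_i}}.
\]
Now use Bernoulli's inequality $1-z^\varepsilon\geq\varepsilon(1-z)$ and sum over $\Sigma$.
\end{proof}

The next lemma is the usual Hodge bound for a Newton polygon, put in the form of Weyl's inequality \cite{Wey}.

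\begin{lemma}\label{L:slopes}
If $L(T)$ is of type $(\Gamma,r)$, there is an entire function $D(T)=\prod_j(1-\omega_jT)$ such that
\begin{equation}\label{E:delta}
L(T)^{(-1)^{s+1}}=\prod_{i=0}^sD(q^iT)^{(-1)^i\binom si}
\end{equation}
and $\sum_jz^{\ord_q\omega_j}\leq r\,Q_\Gamma(z)$ for $0<z<1$.
\end{lemma}

\begin{proof}
Write $L=L(A,T)$, and put $\Phi:=\psi^a\circ A^{[a]}$ and $D(T):=\det(1-T\Phi)$. Since $\Phi^m=\psi^{am}\circ A^{[am]}$, formula (\ref{E:trace}) gives (\ref{E:delta}). Taking logarithms in (\ref{E:delta}) shows that $L$ determines $D$, so $D$ is independent of $c$.

List the numbers $cw_\Gamma(u)$, each $r$ times, as $h_1\leq h_2\leq\cdots$, and list the $\ord_q\omega_j$ as $\nu_1\leq\nu_2\leq\cdots$. By (\ref{E:row}), each $m\times m$ minor of $\psi\circ A^{\sigma^i}$ has $\ord_p\geq h_1+\cdots+h_m$. As $\Phi$ is a product of $a$ such operators, the Cauchy--Binet formula shows that its $m\times m$ minors have $\ord_q\geq h_1+\cdots+h_m$. The Newton polygon of $D$ then gives $\sum_{j\leq m}(\nu_j-h_j)\geq0$ for every $m\leq\deg D$. Hence
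\[
\sum_{j\leq m}(z^{h_j}-z^{\nu_j})\geq|\log z|\sum_{j\leq m}z^{\nu_j}(\nu_j-h_j)\geq0.
\]
The first inequality is the convexity of $y\mapsto z^y$, and the second is summation by parts, $z^{\nu_j}$ being nonincreasing. Thus $\sum_jz^{\nu_j}\leq rQ_\Gamma(z^c)$, and we let $c\to1$.
\end{proof}

\begin{theorem}\label{T:general}
Let $L(T)\in1+T\bb Z[\zeta_p][[T]]$ and $\kappa\geq0$. Suppose that
\begin{enumerate}
\item[(i)] under every embedding $\bb Q(\zeta_p)\to\bb C_p$, the series $L(T)$ is of type $(\Gamma,r)$;
\item[(ii)] under every embedding $\bb Q(\zeta_p)\to\bb C$, the series $\log L(T)$ converges for $|T|<q^{-\kappa}$.
\end{enumerate}
Then $L(T)\in\bb Q(\zeta_p)(T)$. If $L(T)^{(-1)^{s+1}}=\prod_{i=1}^R(1-\alpha_iT)/\prod_{j=1}^S(1-\beta_jT)$ in lowest terms, then parts (a) and (b) of Theorem \ref{T:main} hold with $r$ in place of $\cL N$, and
\begin{equation}\label{E:total}
R+S\leq r\,z^{-\kappa}(1+z)^sQ_\Gamma(z)\qquad(0<z<1).
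\end{equation}
\end{theorem}

\begin{proof}
The Borel--Dwork criterion \cite[\S4]{Dw60} says that a power series over the integers of a number field is rational if it has positive radius of convergence at every archimedean place and is meromorphic on all of $\bb C_p$ at some place above $p$. It applies here by (ii) and (\ref{E:delta}).

Let $E$ be a number field containing $\zeta_p$ and all $\alpha_i,\beta_j$, and for the moment fix an embedding $E\to\bb C_p$. By (\ref{E:delta}), the $\alpha$'s and $\beta$'s are what remains after cancellation among the numbers $q^i\omega_j$, counted with multiplicities $(-1)^i\binom si$. Therefore
\begin{align}
\sum_iz^{\ord_q\alpha_i}-\sum_jz^{\ord_q\beta_j}&=(1-z)^s\sum_jz^{\ord_q\omega_j},\label{E:minus}\\
\sum_iz^{\ord_q\alpha_i}+\sum_jz^{\ord_q\beta_j}&\leq(1+z)^s\sum_jz^{\ord_q\omega_j}\leq r(1+z)^sQ_\Gamma(z).\label{E:plus}
\end{align}

\emph{Part (a).} We argue as in \cite{Bo66}. Both $L$ and $1/L$ have integral coefficients, so at each finite place $L$ has no zero or pole in the open unit disc. Hence the $\alpha_i,\beta_j$ are algebraic integers. A reciprocal pole $\beta$ equals $q^i\omega_j$ for some $j$ and some odd $i$. Among the $\omega$'s in $q^{\bb Z}\beta$, choose one of least valuation. It occurs in (\ref{E:delta}) only in the factor $D(T)$, so it is a reciprocal zero, and $\beta$ is $q^m$ times it with $m\geq i\geq1$.

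\emph{Part (b).} By the two lemmas, the right side of (\ref{E:minus}) lies between $0$ and $r\,\tilde s!\vol(\Gamma)(1-z)^{s-\tilde s}$. The left side tends to $R-S$ as $z\to1$.

\emph{The total degree.} Let $\eta$ be one of the $\alpha_i,\beta_j$. By (ii), all complex conjugates of $\eta$ have absolute value at most $q^\kappa$. So the norm of $\eta$ from $E$ to $\bb Q$ is a nonzero integer of absolute value at most $q^{\kappa[E:\bb Q]}$, and its $\ord_q$ is at most $\kappa[E:\bb Q]$. In other words, the mean of $\ord_q\iota(\eta)$ over all embeddings $\iota:E\to\bb C_p$ is at most $\kappa$. By convexity, the mean of $z^{\ord_q\iota(\eta)}$ is at least $z^\kappa$. Inequality (\ref{E:plus}) holds for every $\iota$, and averaging it gives (\ref{E:total}).
\end{proof}

\section{Families of nondegenerate toric sums}\label{S:toric}

{\bf Notation.} We return to the family $\bar G$ and fix an arbitrary embedding $\bb Q(\zeta_p)\to\bb C_p$. Dwork's splitting function $\theta(y):=\exp\sum_{i\geq0}(\pi y)^{p^i}/p^i$ has the following properties \cite[\S4]{Dw62}. It lies in $\bb Z_p[[\pi y]]$, its value $\theta(1)$ is a primitive $p$-th root of unity, and
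\begin{equation}\label{E:split}
\prod_{i=0}^{m-1}\theta(\hat y^{p^i})=\theta(1)^{\Tr_{\bb F_{p^m}/\bb F_p}(y)}\qquad(y\in\bb F_{p^m}).
\end{equation}
After multiplying $\bar G$ by an element of $\bb F_q^*$, we may take $\Theta=\theta(1)^{\Tr_{\bb F_q/\bb F_p}(\cdot)}$. We also move the terms of $\bar f$ of weight less than $1$ into $\bar P$. Neither step affects $\Delta$, $\Gamma$ or nondegeneracy. Let $G=f+P$ be the lift with Teichm\"uller coefficients, and write $\partial_l:=x_l\,\partial/\partial x_l$. By the definition of $\Gamma$,
\begin{equation}\label{E:weight}
w_\Gamma(\gamma)+w(\mu)\leq1\quad\text{for each monomial $t^\gamma x^\mu$ of $G$.}
\end{equation}

\bigskip\noindent{\bf The norm.} Choose rational numbers $b$ and $c$ with
\[
1<pc<b<p.
\]
This allows $c$ to be arbitrarily close to $1$. Let $\cC\supset\cO$ be the Banach $K$-algebra with orthonormal basis
\[
\pi^{cw_\Gamma(u)+bw(\mu)}t^ux^\mu,\qquad(u,\mu)\in M(\Gamma)\times M(\Delta).
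\]
Let $v$ be the corresponding valuation extending $\ord_\pi$, so that $v(t^ux^\mu)=-cw_\Gamma(u)-bw(\mu)$. For an operator $X$ put $v(X):=\inf_{\xi\neq0}(v(X\xi)-v(\xi))$. For $\lambda\in(\overline{\bb F}_q^*)^s$, let $\cC_\lambda$ be the Banach $K(\hat\lambda)$-algebra with orthonormal basis $\pi^{bw(\mu)}x^\mu$. The substitution $t=\hat\lambda$ maps $\cC$ to $\cC_\lambda$ and does not decrease $v$.

\bigskip\noindent{\bf The complex.} We use the differential operators of \cite{Dw62, AS89}, in the form they take on the target of Frobenius. Put
\[
\rho_i:=\frac{p^i}{\pi}\sum_{j\leq i}\frac{\pi^{p^j}}{p^j}=-\frac{p^i}{\pi}\sum_{j>i}\frac{\pi^{p^j}}{p^j}.
\]
The first expression gives $\rho_0=1$ and $\rho_i-p\rho_{i-1}=\pi^{p^i-1}$. The second gives $\ord_\pi\rho_i\geq p^{i+1}-p$. Define
\[
H_l(x,t):=\sum_{i\geq0}\rho_i\,(\partial_lG)^{\sigma^i}(x^{p^i},t^{p^i}),
\qquad
D_l:=\pi^{-1}\partial_l+H_l^\sigma(x,t^p).
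\]
The norm was chosen so that, as operators on $\cC$,
\begin{equation}\label{E:small}
v\bigl((\partial_lf)^\sigma\bigr)\geq-b\qquad\text{and}\qquad v\bigl(D_l-(\partial_lf)^\sigma\bigr)>-b.
\end{equation}
Indeed, the monomials of $f$ have $v=-b$, and $v(\pi^{-1}\partial_l)\geq-1>-b$. For a monomial $t^\gamma x^\mu$ of $P$ we have $w(\mu)<1$, so (\ref{E:weight}) gives
\[
v(t^{p\gamma}x^\mu)\geq-pc\,(1-w(\mu))-b\,w(\mu)>-b.
\]
Finally, the $i$-th term of $H_l^\sigma(x,t^p)$ has
\[
v\geq p^{i+1}-p-p^ib=-b+(p^i-1)(p-b),
\]
which exceeds $-b$ for $i\geq1$ and tends to infinity.

Let $\Omega^j$ be the free $\cC$-module on the $j$-fold exterior products of the forms $dx_l/x_l$, with the supremum norm, and identify $\Omega^n$ with $\cC$. The $D_l$ commute because $\partial_kH_l=\partial_lH_k$. So $\nabla:=\sum_lD_l\,\frac{dx_l}{x_l}\wedge$ makes $\Omega^\bullet$ a complex of $\cO$-modules.

\subsection{Computing cohomology}

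Let $\bar R$ be the graded ring associated with the filtration of $\bb F_q[M(\Delta)]$ by $w$. Kouchnirenko's theorem (\cite{Ko}; see \cite[\S2]{AS89} for this form) says that, for $\bar f$ nondegenerate and $\dim\Delta=n$, the Koszul complex on $\bar R$ of the weight one elements $\partial_1\bar f,\ldots,\partial_n\bar f$ has cohomology only in degree $n$, where its dimension is $N$.

We apply this to the conjugate $\bar f^\sigma$, which is also nondegenerate. Choose monomials $x^{\mu_1},\ldots,x^{\mu_N}$ giving a basis of $\bar R/\sum_l(\partial_l\bar f)^\sigma\bar R$, and put $e_i:=\pi^{bw(\mu_i)}x^{\mu_i}$. The proof below is an instance of the standard device of perturbing a contracting homotopy; see, for example, \cite{Cr}.

\begin{theorem}\label{T:coh}
The complex $(\Omega^\bullet,\nabla)$ is exact in degrees less than $n$. Each $\xi\in\cC$ is congruent modulo $\nabla\Omega^{n-1}$ to a unique sum $\sum_i\xi_ie_i$ with $\xi_i\in\cO$, and $v(\xi_i)\geq v(\xi)$. The same holds after the substitution $t=\hat\lambda$, with $\cC_\lambda$ and $K(\hat\lambda)$ in place of $\cC$ and $\cO$.
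\end{theorem}

\begin{proof}
Let $W:=\bigoplus\cO e_i$, and replace $\Omega^n$ by $\Omega^n/W$; that is, discard the monomials $x^{\mu_i}$ in top degree. Let $\nabla'$ and $\delta$ be the differentials induced on this quotient by $\nabla$ and by $\sum_l(\partial_lf)^\sigma\frac{dx_l}{x_l}\wedge$.

Discarding the same monomials from the Koszul complex on $\bar R$ leaves an exact complex of graded vector spaces, whose differential $\bar\delta$ raises weight by one. So there is a linear map $\bar h$, lowering both degree and weight by one, with $\bar\delta\bar h+\bar h\bar\delta=1$. Lift the matrix of $\bar h$ in the monomial basis by Teichm\"uller representatives. This defines a continuous $\cO$-linear operator $h$ with $v(h)\geq b$.

The operator $\delta h+h\delta-1$ sends a monomial form in $x$ of weight $y$ to a $\bb Z_q$-combination of monomial forms of weight at most $y$, in which those of weight exactly $y$ have coefficients divisible by $p$. Since the weights have a common denominator, $v(\delta h+h\delta-1)>0$. By (\ref{E:small}), $v(\nabla'-\delta)>-b$. Hence
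\[
U:=\nabla'h+h\nabla'\qquad\text{satisfies}\qquad v(U-1)>0.
\]
Thus $U$ has the inverse $\sum_{k\geq0}(1-U)^k$, which has $v\geq0$ and, like $U$, commutes with $\nabla'$.

If $\eta$ has degree less than $n$ and $\nabla'\eta=0$, then $\eta=UU^{-1}\eta=\nabla hU^{-1}\eta$. This proves exactness. In degree $n-1$ it also shows that $\nabla\eta\in W$ forces $\nabla\eta=0$, which is the uniqueness. For existence, let $\xi'$ be the image of $\xi$ in $\Omega^n/W$. In top degree $U=\nabla'h$, so $\xi-\nabla hU^{-1}\xi'$ lies in $W$. Its valuation is at least $v(\xi)$, since $v(\nabla)\geq-b$ and $v(h)\geq b$.

The estimates (\ref{E:small}) persist when $t=\hat\lambda$, so the same argument applies to $\cC_\lambda$.
\end{proof}

\subsection{Frobenius}

Let $F(x,t):=\prod\theta(g\,t^\gamma x^\mu)$, where $g\,t^\gamma x^\mu$ runs over the terms of $G$, and let $\psi_x$ be the operator $\psi$ in the variables $x$. By (\ref{E:weight}) and subadditivity, the coefficient of $t^ux^\mu$ in $F$ has
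\begin{equation}\label{E:F}
\ord_\pi\geq w_\Gamma(u)+w(\mu).
\end{equation}
Since $b>1$, the same is true of $Fe_j$. The coefficient of $t^ux^\mu$ in $\psi_x(Fe_j)$ thus has $\ord_\pi\geq w_\Gamma(u)+pw(\mu)$. As $c<1$ and $b<p$, this series lies in the unit ball of $\cC$. Theorem \ref{T:coh} now gives an $N\times N$ matrix $A(t)$, with entries in the unit ball of $\cO$, such that
\begin{equation}\label{E:A}
\psi_x(Fe_j)\equiv\sum_iA_{ij}(t)\,e_i\pmod{\nabla\Omega^{n-1}}.
\end{equation}

\begin{theorem}\label{T:fibre}
If $\lambda$ has degree $d$, then $L(\bar G_\lambda,T)^{(-1)^{n+1}}=\det(1-TA^{[ad]}(\hat\lambda))$.
\end{theorem}

\begin{proof}
Put $F_\lambda:=F(x,\hat\lambda)$ and $H_{l,\lambda}:=H_l(x,\hat\lambda)$. Let $\Omega_i^\bullet$ be the complex formed from $\cC_\lambda$ and the operators $D_l^{(i)}:=\pi^{-1}\partial_l+H_{l,\lambda}^{\sigma^i}$. Since $\sigma\hat\lambda=\hat\lambda^p$, the complex $\Omega_1^\bullet$ is the specialization of $\Omega^\bullet$, and the others are its Galois conjugates. By Theorem \ref{T:coh}, each has cohomology only in degree $n$, with basis $e_1,\ldots,e_N$, and the projection onto this cohomology is continuous.

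By (\ref{E:F}), the $(\mu,\mu')$ entry of $\psi_x\circ F_\lambda$ on $\cC_\lambda$ is zero or has $\ord_\pi$ at least
\[
w(p\mu-\mu')+bw(\mu')-bw(\mu)\geq(p-b)w(\mu).
\]
So this operator is completely continuous. Logarithmic differentiation of $\theta$ and the recurrence for $\rho_i$ give
\[
\pi^{-1}\partial_lF_\lambda=F_\lambda\cdot\bigl(H_{l,\lambda}(x)-pH_{l,\lambda}^\sigma(x^p)\bigr),
\]
an identity in the algebra defined like $\cC_\lambda$ with $b/p$ in place of $b$. Together with $\psi_x\partial_l=p\,\partial_l\psi_x$ and $\psi_x\circ\xi(x^p)=\xi(x)\circ\psi_x$, it yields
\[
\psi_x\circ F_\lambda\circ D_l^{(0)}=p\,D_l^{(1)}\circ\psi_x\circ F_\lambda.
\]
Hence the operators $p^{n-j}\psi_x\circ F_\lambda^{\sigma^i}$ in degree $j$ form a chain map $\Omega_i^\bullet\to\Omega_{i+1}^\bullet$. By (\ref{E:A}) and conjugation, its matrix on cohomology is $A^{\sigma^i}(\hat\lambda^{p^i})$.

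Let $m=adk$. Composing these maps for $0\leq i<m$ gives an endomorphism of $\Omega_0^\bullet=\Omega_m^\bullet$, whose matrix on cohomology is $A^{[m]}(\hat\lambda)=A^{[ad]}(\hat\lambda)^k$. Taking the alternating sum of traces, we find
\[
(-1)^n\Tr\bigl(A^{[ad]}(\hat\lambda)^k\bigr)
=(p^m-1)^n\Tr\bigl(\psi_x^m\circ F_\lambda^{[m]}\bigr)
=\sum_{x\in(\bb F_{p^m}^*)^n}F_\lambda^{[m]}(\hat x),
\]
where the second equality is the computation (\ref{E:trace}) in the variables $x$. By (\ref{E:split}) the last sum is $S_k(\lambda)$, and the theorem follows.
\end{proof}

\subsection{$L$-functions of the toric family}

\begin{proof}[Proof of Theorem \ref{T:main}]
We check that $L(T):=L(\cL\cA,\bb G_m^s/\bb F_q,T)$ satisfies the hypotheses of Theorem \ref{T:general} with $r=\cL N$ and $\kappa=s+n|\cL|$.

The Euler product of $L(\bar G_\lambda,T)$ shows that $L(\bar G_\lambda,T)^{\pm1}$ has coefficients in $\bb Z[\zeta_p]$. So $\cA(\lambda)$ is the spectrum of a companion matrix $X_\lambda$ over $\bb Z[\zeta_p]$. The Euler factors of $L(T)$ are $\det(1-T^{\deg(\lambda)}\cL X_\lambda)^{-1}$, and hence $L(T)\in1+T\bb Z[\zeta_p][[T]]$.

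The coefficient of $T^m/m$ in $\log L(T)$ is
\begin{equation}\label{E:Nm}
\sum_{\lambda\in(\bb F_{q^m}^*)^s}\ \sum_{\tau\in\cL\cA(\lambda)}\tau^{m/\deg(\lambda)}.
\end{equation}
Since $\cL$ is multiplicative and given by integer polynomials, $\cL A$ has entries in the unit ball of $\cO$, and $(\cL A)^{[am]}=\cL(A^{[am]})$. By Theorem \ref{T:fibre} the inner sum in (\ref{E:Nm}) is $\Tr(\cL A)^{[am]}(\hat\lambda)$, so $L(T)=L(\cL A,T)$. The $p$-adic embedding was arbitrary and $c$ may be taken as close to $1$ as we please. This is (i).

Under any complex embedding, the trivial bound $|S_k(\lambda)|\leq q^{nk\deg(\lambda)}$ shows that $\log L(\bar G_\lambda,T)$ converges for $|T|<q^{-n\deg(\lambda)}$. So the elements of $\cA(\lambda)$ have absolute value at most $q^{n\deg(\lambda)}$, and (\ref{E:Nm}) has absolute value at most $\cL N\cdot q^{m\kappa}$. This is (ii).

Theorem \ref{T:general} now gives rationality, (a) and (b). Taking $z=1/2$ in (\ref{E:total}) gives
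\begin{equation}\label{E:half}
R+S\leq\cL N\cdot2^{n|\cL|}\,3^s\,Q_\Gamma(1/2),
\end{equation}
and (c) follows from Lemma \ref{L:count}.
\end{proof}

When $|\cL|$ is large it is better to take $z=n|\cL|/(n|\cL|+1)$, which gives
\[
R+S\leq\cL N\cdot\tilde s!\vol(\Gamma)\cdot3^{s+1}(n|\cL|+1)^{\tilde s}.
\]

\section{Families over affine space}\label{S:affine}

Suppose now that $\bar P$ is a polynomial in $t$, so that the Euler product may be taken over $\bb A^s$. For $I\subset\{1,\ldots,s\}$, setting $t_i=0$ for $i\in I$ gives a family whose relative polytope $\Gamma_I$ is a face of $\Gamma$. Put $V_I:=(s-|I|)!\vol(\Gamma_I)$. If every $t_i$ occurs in $\bar P$, let $w(\Gamma)$ be the least weight of a point of $M(\Gamma)\cap\bb Z_{\geq1}^s$.

\begin{theorem}
The series $L(\cL\cA,\bb A^s/\bb F_q,T)^{(-1)^{s+1}}$ lies in $\bb Q(\zeta_p)(T)$. If it has $R$ zeros and $S$ poles, then
\begin{gather*}
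-\cL N\sum_{|I|\ \mathrm{odd}}V_I\leq R-S\leq\cL N\sum_{|I|\ \mathrm{even}}V_I,\\
R+S\leq\cL N\cdot\tilde s!\vol(\Gamma)\cdot2^{\tilde s+n|\cL|}\,4^s.
\end{gather*}
If every $t_i$ occurs in $\bar P$, each reciprocal zero and pole has $\ord_q\geq w(\Gamma)$.
\end{theorem}

This is \cite[Theorem 1.2]{HS} with $4^s$ in place of $6^s$, and with the factor $\cL N$ supplied in the bounds for $R-S$. That factor is needed: for $x^2+tx$ with $p$ odd and the $k$-th symmetric power, $k<p$, one finds $R-S=k-1$.

\begin{proof}
Divide $\bb A^s$ into tori of dimension $s-|I|$ according to the set $I$ of vanishing coordinates. On each, apply Theorem \ref{T:main}(b) and (\ref{E:half}); the origin contributes one Euler factor, which obeys the same bounds. Since $Q_{\Gamma_I}\leq Q_\Gamma$ and $\sum_I3^{s-|I|}=4^s$, this gives rationality and both inequalities.

For the last assertion we use the argument of Katz \cite{Ka}, as in \cite{HS}. Because $M(\Gamma)\subset\bb Z_{\geq0}^s$, Section \ref{S:toric} applies unchanged when some coordinates of $\lambda$ vanish. Let $\Phi_I$ be the restriction of $\psi^a\circ(\cL A)^{[a]}$ to the series supported on those $u$ with $u_i>0$ for all $i\in I$. The sum of $\hat y^{(q^m-1)k}$ over $y\in\bb F_{q^m}$ is $q^m$ if $k=0$ and $q^m-1$ if $k>0$. So (\ref{E:trace}) becomes
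\[
\sum_{\lambda\in\bb F_{q^m}^s}\Tr(\cL A)^{[am]}(\hat\lambda)=\sum_I(-1)^{|I|}\Tr\bigl((q^{s-|I|}\Phi_I)^m\bigr).
\]
Each reciprocal zero or pole is therefore an eigenvalue of some $q^{s-|I|}\Phi_I$. If $u_i>0$ for all $i\in I$, then adding to $u$ at most $s-|I|$ exponents $\gamma$ of $\bar P$ makes all its coordinates positive. Hence $w_\Gamma(u)+s-|I|\geq w(\Gamma)$ by (\ref{E:weight}). By (\ref{E:row}), all entries of $q^{s-|I|}\Phi_I$, and so all its eigenvalues, have $\ord_q\geq c\,w(\Gamma)$. Let $c\to1$.
\end{proof}

\end{document}
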